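\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\bbN}{\mathbb{N}}\newcommand{\bbZ}{\mathbb{Z}}\newcommand{\bbR}{\mathbb{R}}
\renewcommand{\P}{\mathsf{P}}\newcommand{\E}{\mathsf{E}}\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Bi}{\mathsf{Bi}}\newcommand{\Po}{\mathsf{Po}}
\newcommand{\eps}{\epsilon}\newcommand{\cD}{\mathcal{D}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}
\title{Markov Infinitely-Divisible Stationary Integer-Valued Processes,\\
With and Without Time Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\renewcommand{\abstractname}{Summary}
\begin{abstract}
We study stationary Markov processes on the nonnegative integers whose
finite-dimensional distributions are all infinitely divisible. Wolpert and
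Brown stated that such a process, if time-reversible and of full support, is
constant, iid, or a Poisson or negative binomial branching process. That list
is incomplete. We prove a replacement that needs only one of the two
hypotheses: either the marginal probabilities are bounded below by a geometric
sequence, or the process is constant, iid, or (up to scale and the direction
of time) a binomial thinning process. This gives a complete classification when
all exponential moments are finite. No single exponential moment would
suffice: every infinitely divisible law with a ``one large jump'' property,
including the discrete stable, Poisson--inverse Gaussian and generalized
Poisson laws, is the marginal of a nondegenerate reversible process of this
kind.
\end{abstract}

\section{Introduction}\label{s:intro}

Models for dependent counts are often built around an infinitely divisible (ID)
marginal distribution. Constructions by thinning \cite{McK,AA,Joe} give Markov
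processes, but their joint distributions need not be ID. Constructions from
random measures \cite{WT,MZ} give ID joint distributions, but need not be
Markov. One would like to know which stationary processes have both properties.

Wolpert and Brown \cite{WB} posed this question for time-reversible processes.
Their Theorem~1 asserts that, when $\P[X_t=1]>0$, the only solutions are the
constant and iid processes and two branching processes with immigration, one
with Poisson and one with negative binomial marginals. In Sec.~2.1.3 of their
proof, an identity expressing the Markov property is required to persist when
the L\'evy measure is divided by $n$. This presumes that the convolution roots
of the process are again Markov, which is not among the hypotheses. The example
in Sec.~\ref{ss:ex} below shows that the conclusion can fail. The step is used
for every marginal distribution, so the question remains open even for the
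lightest tails.

Here we assume nothing about convolution roots, and we drop either time
reversibility or the condition $\P[X_t=1]>0$. We show that every nondegenerate
solution comes from binomial thinning, run forward or backward in time, unless
its marginal probabilities have a geometric lower bound. The formal statement
is Theorem~\ref{t:main} in Sec.~\ref{ss:res}, after the cases that make up its
proof. It yields a complete class theorem for marginals that decay faster than
geometrically (Theorem~\ref{t:light}), and it restores the two corollaries
drawn in \cite{WB} (Theorem~\ref{t:cor}). The geometric threshold is sharp.
Beyond it we construct reversible solutions with any prescribed marginal from
an infinite-dimensional class (Theorem~\ref{t:heavy}). We do not classify all
the solutions beyond the threshold.

\subsection{Binomial Thinning Process}\label{ss:thin}

By a \emph{binomial thinning process} we mean a stationary solution of
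\[
 X_t=\xi_t+\zeta_t,\qquad \xi_t\sim\Bi(X_{t-1},\rho),\qquad 0<\rho<1,
\]
with iid innovations $\zeta_t$ that are ID on $\bbN_0$ and independent of
$\xi_t$ and of the past. This is the compound Poisson case \cite{SW} of the
INAR(1) model \cite{McK,AA}. If $X_t$ has probability generating function (pgf)
$\varphi$, then
\begin{equation}\label{e:thin}
 \E[z^{X_1}\mid X_0=x]=(1-\rho+\rho z)^x\,
 \frac{\varphi(z)}{\varphi(1-\rho+\rho z)}.
\end{equation}
The process is a Poisson superposition of batches whose members have
independent geometric lifetimes, so all its joint distributions are ID. With
Poisson marginals it is the reversible \emph{Poisson AR(1) process} of
McKenzie \cite{McK}.

\subsection{A Process Missing from the List}\label{ss:ex}

Let $Y_t$ be the reversible branching process of \cite[Sec.~3.4]{WB} with
geometric marginal pgf proportional to $1/(1-qz)$. Batches of $j$ immigrants
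arrive at rate $(qr_0)^j/j$, where $r_0\in(0,1)$ is the probability of having
no offspring. Separating the childless batches gives $Y=Y'+Y''$, with
independent summands, $Y'$ an ID process, and $Y''$ iid with pgf proportional
to $1/(1-bz)$, $b=qr_0^2$. Let $R_t$ be an independent iid Bernoulli sequence
with pgf proportional to $1+\sqrt b\,z$, and put
\[ X_t:=2Y_t+R_t. \]
Since $X_t$ determines $(Y_t,R_t)$, it is stationary, reversible and Markov. It
is ID because $2Y''_t+R_t$ is iid geometric, with pgf proportional to
$1/(1-\sqrt b\,z)$. It is neither constant nor iid, and its marginal pgf,
proportional to $(1+\sqrt b\,z)/(1-qz^2)$, is neither Poisson nor negative
binomial.

Sec.~\ref{s:misi} contains definitions and preliminary results, and
Sec.~\ref{s:sol} the classification. Sec.~\ref{s:heavy} treats heavier tails,
Sec.~\ref{s:cont} continuous time, and Sec.~\ref{s:disc} what remains open.

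\section{MISI Processes}\label{s:misi}

As in \cite{WB}, an $\bbN_0$-valued process is ID if for each finite set $T$ of
times
\[
 \E\prod_{i\in T}z_i^{X_i}=\exp\Big\{\sum_x\nu_T(x)\Big(\prod_{i\in T}z_i^{x_i}-1\Big)\Big\}
\]
for a finite measure $\nu_T$ on $\bbN_0^T\setminus\{0\}$. Equivalently, each
joint pgf is positive at the origin and its logarithm has nonnegative
nonconstant coefficients. The support of such a distribution is an additive
semigroup containing $0$. Call $\{X_t:t\in\bbZ\}$ \emph{MISI} if it is Markov,
ID, stationary and $\bbN_0$-valued, and \emph{MISTI} if it is also
time-reversible.

Fix a MISI process. Write
\[
 \pi_x:=\P[X_t=x],\qquad S:=\{x:\pi_x>0\},\qquad c_x:=\pi_x/\pi_0,\qquad
 \sum_xc_xz^x=e^{\Theta(z)},
\]
where $\Theta(z)=\sum_{j\ge1}\theta_jz^j$, so that $0\le\theta_j\le c_j$. Note
that $\pi_1>0$ if and only if $S=\bbN_0$. Let $P$ be the transition matrix on
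$S$; then $P(0,0)>0$. Sequences are indexed by $S$ and extended by zero. A
nonzero sequence \emph{begins} at the least index where it is nonzero. For power
series, $F\succeq G$ means that $F-G$ has nonnegative coefficients.

\subsection{Generating Functions}\label{ss:gf}

A \emph{word} of length $|w|=n\ge1$ is a list $w=(w_1,\dots,w_{n-1})$ of
numbers in $(0,1]$. Length counts transitions, so the empty word $\emptyset$ has
length $1$. Let $\bar w$ be $w$ read backward, and let $vzw$ be the word of length
$|v|+|w|$ obtained by placing the letter $z$ between $v$ and $w$. Define
\begin{gather*}
 A^w(x,y):=\E\big[w_1^{X_1}\cdots w_{n-1}^{X_{n-1}};\,X_n=y\mid X_0=x\big],\\
 \alpha^w_y:=\frac{A^w(0,y)}{A^w(0,0)},\qquad
 \beta^w_x:=\frac{A^w(x,0)}{A^w(0,0)},\qquad
 \Delta^w(x,y):=\frac{A^w(x,y)}{A^w(0,0)}-\beta^w_x\alpha^w_y,
\end{gather*}
and
\begin{equation}\label{e:Q}
 Q^w_x(t):=\frac{\sum_yA^w(x,y)t^y}{\sum_yA^w(0,y)t^y}
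 =\beta^w_x+\frac{\sum_y\Delta^w(x,y)t^y}{\sum_y\alpha^w_yt^y}.
\end{equation}
We also regard these as power series in the letters. Row $0$ and column $0$ of
$\Delta^w$ vanish, and $Q^w_x=1$ when all variables equal $1$. The reversed
process $X_{-t}$ is also MISI, and its quantities, marked by hats, satisfy
\begin{equation}\label{e:rev}
 \alpha^w_y=c_y\hat\beta^{\bar w}_y,\qquad
 c_x\Delta^w(x,y)=c_y\hat\Delta^{\bar w}(y,x).
\end{equation}

\begin{lem}\label{l:pos}
Let $x,y\in S$. Then $Q^w_x\succeq0$, $\alpha^w_x\succeq0$ and
$\beta^w_x\succeq0$. Moreover
\[
 Q^w_{x+y}\succeq C\,Q^w_xQ^w_y
 \qquad\text{and}\qquad (x+y)!\,c_{x+y}\ge x!\,c_x\;y!\,c_y,
\]
where $C>0$ depends on $x$ and $y$ but not on $|w|$.
\end{lem}
\begin{proof}
Divide the pgf of $(X_0,\dots,X_n)$ at $(s,w,t)$ by its value at $s=0$. This
gives
\begin{equation}\label{e:psi}
 \sum_xc_xQ^w_x(t)s^x=\exp\sum_{j\ge1}\psi_j(w,t)s^j,\qquad\psi_j\succeq0.
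\end{equation}
Hence $x!\,c_xQ^w_x$ is the sum, over partitions of $\{1,\dots,x\}$ into blocks
$B$, of $\prod_B|B|!\,\psi_{|B|}$. In the sum for $x+y$, keep only the
partitions with no block meeting both $\{1,\dots,x\}$ and its complement. This
proves the first inequality, and the second follows on setting all variables to
$1$. Finally $\beta^w_x=Q^w_x(0)$, and \eqref{e:rev} handles $\alpha^w_x$.
\end{proof}

By \eqref{e:Q}, the first nonzero entry of the row $\Delta^w(x,\cdot)$ is the
coefficient of the lowest positive power of $t$ in $Q^w_x$. Since
$Q^w_x\succeq0$, whether this row is nonzero, and where it begins, depend only
on $x$ and $|w|$.

Given words $v$ and $w$, abbreviate $\alpha=\alpha^v$ and $\beta=\beta^w$, and
for sequences $p,q$ put
\[
 \ip pq:=\sum_xp_xq_xz^x,\qquad Z:=\ip\alpha\beta,\qquad
 [p,q]:=\frac{\ip pq}Z-\frac{\ip p\beta\ip\alpha q}{Z^2}.
\]
The Markov property gives $A^{vzw}(x,y)=\sum_jA^v(x,j)z^jA^w(j,y)$. With
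$p=\Delta^v(x,\cdot)$ and $q=\Delta^w(\cdot,y)$ it follows that
\begin{equation}\label{e:comp}
 \beta^{vzw}_x=\beta^v_x+\frac{\ip p\beta}Z,\qquad
 \alpha^{vzw}_y=\alpha^w_y+\frac{\ip\alpha q}Z,\qquad
 \Delta^{vzw}(x,y)=[p,q].
\end{equation}
By Lemma~\ref{l:pos} such rows and columns satisfy, as series in $z$,
\begin{equation}\label{e:adm}
 p_0=q_0=0,\qquad \ip p\beta/Z\succeq0,\qquad\ip\alpha q/Z\succeq0.
\end{equation}
Also, since $q_0=0$,
\begin{equation}\label{e:low}
 [p,q]=p_jq_jz^j+O(z^{j+1})\qquad\text{if $p_i=0$ for all $i<j$.}
\end{equation}

\subsection{Conditioning on Zero}\label{ss:zero}

Let $\nu$ be the L\'evy measure of $(X_0,\dots,X_n)$ and let $0<i<n$.
Conditioning on $X_i=0$ restricts $\nu$ to $\{x_i=0\}$ and makes the events
$\{X_0=0\}$ and $\{X_n=0\}$ independent. Thus, as observed in
\cite[Sec.~2.1.1]{WB},
\begin{equation}\label{e:conn}
 \nu\{x_0>0,\ x_i=0,\ x_n>0\}=0.
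\end{equation}

\begin{lem}\label{l:irr}
Unless $X_t$ is constant in time, $P$ is irreducible and aperiodic, and there is
an $n_0$ such that $\alpha^w_x>0$ and $\beta^w_x>0$ for all $x\in S$ whenever
$|w|\ge n_0$.
\end{lem}
\begin{proof}
By stationarity all states are positive recurrent, and $P(x,y)>0$ for some
$x<y$. In each residue class modulo $y$ that meets $S$, take the least element
$y'\in S$ and an $x'$ with $P(x',y')>0$. By the semigroup property
$P(x'+ix,y'+iy)>0$ for all $i\ge0$, and $x'+ix<y'+iy$ for large $i$. So all but
finitely many states communicate with a smaller state, and for some $M$ every
communicating class meets $[0,M]$. If $m_n$ is the $\nu$-mass of the vectors with
no zero coordinate, then
\[ \P[\Po(m_n)>M]\le\P[X_0>M,\dots,X_n>M]\to0, \]
so $m_n\to0$. By \eqref{e:conn}, $P^n(0,0)=\pi_0e^{m_n}\to\pi_0$. As
$P(0,0)>0$, this limit is also $\pi_0$ divided by the $\pi$-mass of the class
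of $0$. That class is therefore $S$.

The sets $\{x:P^n(0,x)>0\}$ and $\{x:P^n(x,0)>0\}$ are semigroups. For all
large $n$ they contain a fixed finite generating set of $S$, and so equal $S$.
\end{proof}

Call a word \emph{long} if its length is at least $n_0$.

\subsection{The Lowest Level with Memory}\label{ss:level}

From here through Sec.~\ref{ss:case2}, assume that $X_t$ is neither constant
nor iid, and that either $S=\bbN_0$ or $X_t$ is reversible.

\begin{lem}\label{l:ord}
Let $v,w$ be long, and let $p,q$ be any nonzero sequences satisfying
\eqref{e:adm}. If $S=\bbN_0$, or if $p$ and $q$ begin at the same index, then
$[p,q]\ne0$.
\end{lem}
\begin{proof}
The second case is \eqref{e:low}. In the first, let $p$ and $q$ begin at $i$ and
$j$. All coefficients of $Z$ are positive, so \eqref{e:adm} gives $p_x>0$ for
$x\ge i$ and $q_x>0$ for $x\ge j$. Thus $\ip pq$ vanishes at $z=0$ to order
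exactly $\max(i,j)$, while $\ip p\beta\ip\alpha q$ vanishes to the higher order
$i+j$.
\end{proof}

Let $a$ be the least $x$ with $\Delta^\emptyset(x,\cdot)\ne0$, that is, with
$P(x,\cdot)\ne P(0,\cdot)$. For states $x<a$ we have $Q^w_x=\beta^w_x=1$ and
$\Delta^w(x,\cdot)=0$ for every $w$. Let $d_n\le\infty$ be the least $y$ with
$\Delta^w(\cdot,y)\ne0$ for words of length $n$. By \eqref{e:comp}, $d_n$ is
nondecreasing. Time reversal exchanges $a$ and $d_1$, so we may assume
$a\le d_1$.

\begin{lem}\label{l:d}
For $n\ge n_0$, $d_n$ has a finite constant value $d\ge a$. If $S=\bbN_0$, then
$\Delta^w(x,\cdot)\ne0$ for all $w$ and all $x\ge a$. If $X_t$ is reversible,
then $d=a$ and $\Delta^w(d,\cdot)\ne0$ for all $w$.
\end{lem}
\begin{proof}
Let $S=\bbN_0$ and $x\ge a$. Since
$Q^\emptyset_x\succeq CQ^\emptyset_aQ^\emptyset_{x-a}$, the row
$\Delta^\emptyset(x,\cdot)$ is nonzero. If $p=\Delta^v(x,\cdot)$ is nonzero, it
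begins at some $j\ge d_1\ge a$, and then
$\Delta^{vz\emptyset}(x,y)=p_j\Delta^\emptyset(j,y)z^j+O(z^{j+1})$ is nonzero
for some $y$. By induction the rows are nonzero for all lengths, and each $d_n$
is finite. For long $v$ and $w$, Lemma~\ref{l:ord} applied to
$\Delta^v(a,\cdot)$ and $\Delta^w(\cdot,d_{|w|})$ gives $d_{|v|+|w|}=d_{|w|}$.

In the reversible case $d_1=a$. If $\Delta^v(a,\cdot)\ne0$, then by
\eqref{e:rev} the column $\Delta^{\bar v}(\cdot,a)$ begins at the same index, so
$\Delta^{vz\bar v}(a,a)\ne0$ by \eqref{e:low}. Hence $d_n=a$ when $n$ is a power
of $2$, and so for all $n$. The last claim follows from \eqref{e:rev}.
\end{proof}

For long $w$, then, $\Delta^w(x,d)$ is the coefficient of $t^d$ in $Q^w_x$, and
so $\Delta^w(x,d)\succeq0$. Also, \eqref{e:low} gives a renewal property at level
$d$: for long $v$ and any $w$,
\begin{equation}\label{e:ren}
 \Delta^{vzw}(d,y)=\Delta^v(d,d)\,\Delta^w(d,y)\,z^d+O(z^{d+1}).
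\end{equation}

\section{The Solutions}\label{s:sol}

The monomials of $\Delta^w(d,d)$ record paths that lead from level $d$ back to
level $d$. There are two cases, according to whether some such path is
nonconstant.

\subsection{The Geometric Case}\label{ss:case1}

Suppose that, for some length $n\ge n_0$, the series $\Delta^w(d,d)$ has a term
$\lambda w_1^{x_1}\cdots w_{n-1}^{x_{n-1}}$ with $\lambda>0$ and not every $x_i$
equal to $d$. We show that for some $\eta>0$
\begin{equation}\label{e:geo}
 c_x\ge\eta^x\qquad\text{for all }x\in S.
\end{equation}

Take $|v|=n$. By \eqref{e:ren}, applied at the letter $w_i$, the series
$\Delta^{vzw}(d,d)$ is divisible by $w_i^d$. So is its coefficient of $z^d$, which
is a nonzero multiple of $\Delta^w(d,d)$. Hence every $x_i\ge d$, and
$m:=\max x_i>d$.

Put $x_0=x_n=d$ and $\Pi_N:=\prod_{i=1}^nP(Nx_{i-1},Nx_i)$ for $N\ge1$. Repeat the
path $b$ times, and consider words $u$ of length $bn$. By \eqref{e:ren}, the
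monomial of the repeated path has coefficient $\lambda^b$ in $Q^u_d$.
Lemma~\ref{l:pos} gives
\[
 \sum_yA^u(Nd,y)t^y\succeq P(0,0)^{bn}Q^u_{Nd}\succeq C_NP(0,0)^{bn}(Q^u_d)^N,
\]
with $C_N>0$ independent of $b$. Comparing coefficients of the $N$th power of
that monomial, we find $\Pi_N^b\ge C_NP(0,0)^{bn}\lambda^{bN}$. Take $b$th roots
and let $b\to\infty$. The constant $C_N$ disappears, leaving
$\Pi_N\ge P(0,0)^n\lambda^N$. By stationarity $\pi_{Nm}\ge\pi_{Nd}\Pi_N$, so for
some $\kappa\in(0,1]$
\[ c_{Nm}\ge\kappa^Nc_{Nd}\qquad\text{for all }N\ge1. \]
Apply this with $N=d^j,d^{j-1}m,\dots,m^j$, whose sum is at most $m^{j+1}$, to
get $c_{m^{j+1}}\ge\kappa^{m^{j+1}}c_{d^{j+1}}$. Lemma~\ref{l:pos} gives
$c_{Nd}\ge c_d^N/(Nd)!$, so $-\log c_{d^j}\le Cjd^j$. As $d<m$, we obtain
$-\log c_{m^j}\le C'm^j$ for all $j\ge1$.

Any $x\in S$ can be written $x=x'+\sum_{j\ge1}e_jm^j$ with $0\le e_j<m$, where
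$x'$ is the least element of $S$ congruent to $x$ modulo $m$. Add the powers one
at a time in increasing order, and $x'$ last, using
$c_{y+y'}\ge2^{-(y+y')}c_yc_{y'}$ at each step. The partial sums total $O(x)$,
and there are finitely many possible $x'$. This proves \eqref{e:geo}.

\subsection{The Thinning Case}\label{ss:case2}

In the remaining case $\Delta^w(d,d)=\rho_{|w|}\prod_iw_i^d$ for every long $w$,
with constants $\rho_n\ge0$. For long $v,w$, with $p=\Delta^v(d,\cdot)$ and
$q=\Delta^w(\cdot,d)$, this and \eqref{e:low} give
\begin{equation}\label{e:mono}
 [p,q]=p_dq_dz^d.
\end{equation}
Lemmas \ref{l:ord} and \ref{l:d}, with $w=\bar v$, show that $\rho_n>0$ for all
$n\ge n_0$.

\subsubsection{The Two Levels Agree}

Suppose $a<d$, so that $S=\bbN_0$. Since $\ip p\beta\ip\alpha q=O(z^{a+d})$,
\eqref{e:mono} gives $\ip pq=p_dq_dz^dZ+O(z^{a+d})$. As $\beta_{a-1}=1$, the
coefficient of $z^{a+d-1}$ is
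\[ p_{a+d-1}\,q_{a+d-1}=p_d\,q_d\,\alpha_{a-1}>0. \]
Holding $v$ fixed, we see that $\Delta^w(a+d-1,d)$ is a single monomial in the
letters of $w$. On the other hand, Lemma~\ref{l:pos} gives
\[ \Delta^w(a+d-1,d)\succeq C\,\Delta^w(a,d)\,\beta^w_{d-1}. \]
Take $w=usu'$ with $u,u'$ long. Then $\Delta^w(a,d)\ne0$ by Lemmas \ref{l:ord}
and \ref{l:d}. By \eqref{e:comp}, $\beta^w_{d-1}$ is positive at $s=0$, and it
is not constant in $s$ because $\Delta^u(d-1,\cdot)\ne0$. The right side thus
has at least two monomials, a contradiction.

Hence $a=d_1=d$. The assumptions of the present case are now symmetric under
time reversal.

\subsubsection{Rows and Columns Are Shifts}

For long $v,w$ define
\[
 \alpha':=\frac{\Delta^v(d,\cdot)}{\Delta^v(d,d)},\qquad
 \beta':=\frac{\Delta^w(\cdot,d)}{\Delta^w(d,d)},\qquad
 h:=\frac{\ip{\alpha'}\beta}Z\succeq0,\qquad
 k:=\frac{\ip\alpha{\beta'}}Z\succeq0.
\]
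Then $[\alpha',\beta']=z^d$, that is,
\begin{equation}\label{e:key}
 \ip\alpha\beta\ip{\alpha'}{\beta'}-\ip{\alpha'}\beta\ip\alpha{\beta'}
 =z^d\ip\alpha\beta^2.
\end{equation}

Both $\alpha'$ and $\beta'$ are positive on $d+S$, since $h$ and $k$ have
positive $z^d$ coefficients. They vanish off $d+S$. This is clear if $S=\bbN_0$.
In the reversible case take $w=\bar v$, so that $\alpha'$ and $\beta'$ have a
common support, which contains the exponents of $h$ and $k$. If $n$ were its
least element outside $d+S$, then $z^n$ would occur on the left of
$\ip{\alpha'}{\beta'}=Z(z^d+hk)$ but not on the right.

For $n\in S$ let $\ell(n):=\max\{i:n-id\in S\}$.

\begin{lem}\label{l:shift}
There are positive numbers $\sigma_n,\tau_n$ for $n\in d+S$, the same for all
long words, such that
\[
 \beta'_n=\sigma_n\beta_{n-d},\qquad\alpha'_n=\tau_n\alpha_{n-d},\qquad
 \sigma_n\tau_n=\ell(n).
\]
\end{lem}
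\begin{proof}
We show that $\alpha'$ is a polynomial vector field tangent to the set of all
vectors $\alpha^v$, and follow its flow.

Fix one long $w$. The coefficient of $z^n$ in \eqref{e:key} expresses
$\alpha'_n\beta'_n$ as a polynomial in the $\alpha_x$ and $\alpha'_x$ with
$x<n$. By induction there are polynomials $F_n$ with $\alpha'_n=F_n(\alpha^v)$
for all long $v$; take $F_n=0$ for $n\notin d+S$. On real polynomials in the
coordinates $\alpha_x$, $x\in S\setminus\{0\}$ (with $\alpha_0=1$), define the
derivation $\cD:=\sum_nF_n\,\partial/\partial\alpha_n$. Let $\cI$ be the ideal
of polynomials vanishing at $\alpha^v$ for every long $v$. Since $a=d$,
\eqref{e:comp} gives, for long $u,v$ and each $y$,
\[
 \alpha^{usv}_y=\alpha^v_y+\alpha^u_d\,\Delta^v(d,d)\,F_y(\alpha^v)\,s^d+O(s^{d+1}).
\]
Here $\alpha^u_d\Delta^v(d,d)>0$. Substituting into a member of $\cI$ shows that
$\cD\cI\subset\cI$.

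Now fix a long $v$. The map
$\Phi\mapsto\sum_{i\ge0}(\cD^i\Phi)(\alpha^v)\eps^i/i!$ is a ring homomorphism
into formal power series in $\eps$. It annihilates $\cI$ and carries $\cD$ to
$d/d\eps$. Let $\alpha_n(\eps)$ be the image of the coordinate $\alpha_n$. For
\emph{every} long $w$, the coefficients of \eqref{e:key}, with $\alpha'$ replaced
by $F(\alpha)$, are relations belonging to $\cI$. Their images say that
\[
 \frac d{d\eps}\,\frac{\ip{\alpha(\eps)}{\beta'}}{\ip{\alpha(\eps)}\beta}=z^d,
 \qquad\text{so}\qquad
 \ip{\alpha(\eps)}{\beta'}=(k+\eps z^d)\ip{\alpha(\eps)}\beta.
\]
Writing $k=\sum_jk_jz^j$, we get for $n\in d+S$
\begin{equation}\label{e:rec}
 \alpha_n(\eps)\beta'_n=\eps\,\alpha_{n-d}(\eps)\beta_{n-d}
 +\sum_{j\in d+S,\ n-j\in S}k_j\,\alpha_{n-j}(\eps)\beta_{n-j}.
\end{equation}
For the other $n\in S$, $\alpha_n(\eps)$ is a positive constant and $\ell(n)=0$.
In \eqref{e:rec} we have $\ell(n-j)\le\ell(n)-1=\ell(n-d)$. By induction
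$\alpha_n(\eps)$ is a polynomial of degree $\ell(n)$, with a leading coefficient
$\gamma_n>0$ satisfying $\gamma_n\beta'_n=\gamma_{n-d}\beta_{n-d}$. The same
numbers $\gamma_n$ serve for all $w$, so the first formula holds with
$\sigma_n=\gamma_{n-d}/\gamma_n$.

The second formula follows by time reversal and \eqref{e:rev}. It says that
$F_n-\tau_n\alpha_{n-d}\in\cI$, whence
$\frac d{d\eps}\alpha_n(\eps)=\tau_n\alpha_{n-d}(\eps)$. Comparing leading
coefficients gives $\ell(n)\gamma_n=\tau_n\gamma_{n-d}$, which is the third.
\end{proof}

\subsubsection{The Direction of Time}

For $x\in S$ put
\[
 r_x:=\sigma_{x+d}\alpha_{x+d}-\alpha_d\alpha_x,\qquad
 \tilde r_x:=\tau_{x+d}\beta_{x+d}-\beta_d\beta_x.
\]
Thus $r$ depends only on $v$, and $\tilde r$ only on $w$. Since
$\sigma_d=\tau_d=1$, we have $r_0=\tilde r_0=0$. Lemma~\ref{l:shift} and
$\ell(x+d)=\ell(x)+1$ give
\begin{gather*}
 k=z^d\big(\alpha_d+\ip r\beta/Z\big),\qquad
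 h=z^d\big(\beta_d+\ip\alpha{\tilde r}/Z\big),\\
 \ip{\alpha'}{\beta'}=z^d\sum_x(1+\ell(x))\alpha_x\beta_xz^x
 =z^dZ+z^{2d}\ip{r+\alpha_d\alpha}{\tilde r+\beta_d\beta}.
\end{gather*}
By the first line, the pair $r,\tilde r$ satisfies \eqref{e:adm}. The two lines
together give $[\alpha',\beta']=z^d+z^{2d}[r,\tilde r]$, and therefore
\[ [r,\tilde r]=0. \]

In the reversible case take $w=\bar v$. Then $k=c_dh$ and $\alpha_d=c_d\beta_d$
by \eqref{e:rev}, so $r$ and $\tilde r$ are both zero or begin at the same
index. By Lemma~\ref{l:ord} both are zero, for all long words. If $S=\bbN_0$,
the same lemma gives $r=0$ or $\tilde r=0$ for each pair $(v,w)$. Hence either
$r=0$ for all $v$ or $\tilde r=0$ for all $w$. These alternatives say
respectively that $k$ or $h$ is always a monomial, and time reversal exchanges
them. So in every case we may assume $\tilde r=0$ for all long $w$.

For $w=(1,\dots,1)$ and $|w|\to\infty$, Lemma~\ref{l:irr} gives $\beta^w_x\to1$.
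Thus every $\tau_n=1$, and
\[ \beta_{x+d}=\beta_d\beta_x,\qquad\alpha'_{x+d}=\alpha_x. \]
For $w=(t,1,\dots,1)$ we have instead $\beta^w_x\to Q^\emptyset_x(t)$, so the
first relation passes to $Q^\emptyset$. Apply the second to the long word
$vz\emptyset$ and let $z\to0$. By \eqref{e:ren} and \eqref{e:comp},
$\Delta^\emptyset(d,y)=\rho\,\alpha^\emptyset_{y-d}$ for all $y$, where
$\rho:=\Delta^\emptyset(d,d)$. With \eqref{e:Q} and $Q^\emptyset_d(1)=1$ we
conclude that
\begin{equation}\label{e:Qd}
 Q^\emptyset_{x+d}(t)=(1-\rho+\rho t^d)\,Q^\emptyset_x(t),\qquad x\in S.
\end{equation}
Here $0<\rho\le1$, since $Q^\emptyset_d\succeq0$ is not constant.

\subsubsection{The Support}

If $S=d\bbN_0$, then \eqref{e:Qd} says that $X_t/d$ is a binomial thinning
process. Indeed, the innovation law comes from $P(0,\cdot)$, which is ID, and
$\rho<1$ because a stationary process with nondecreasing paths is constant.

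Suppose $X_t$ is reversible. Then also $r=0$, and $\sigma_n=\ell(n)$. Since
$\alpha^v_x\to c_x$ along the words $v=(1,\dots,1)$, we get
$(\ell(x)+1)c_{x+d}=c_dc_x$. Therefore
\[ e^{\Theta(z)}=e^{c_dz^d}\sum_{x\in S\setminus(d+S)}c_xz^x. \]
The sum is finite, so the right side is entire. As $\theta_j\le c_j$, $\Theta$ is
entire too, and the polynomial on the right has no zeros. Hence $S=d\bbN_0$, the
marginal of $X_t/d$ is Poisson, and $X_t/d$ is the Poisson AR(1) process.

There remains the case $S=\bbN_0$ with $d\ge2$, where
$Q^\emptyset_x=(1-\rho+\rho t^d)^{\lfloor x/d\rfloor}$. We show that
\eqref{e:geo} holds. In \eqref{e:psi} with $w=\emptyset$ we have
$0\preceq\psi_j\preceq c_jQ^\emptyset_j$. So $\psi_j$ is a polynomial with
$|\psi_j(t)|\le c_j\max(1,|t|)^j$ for complex $t$. At a root $t_0$ of
$1-\rho+\rho t^d$, \eqref{e:psi} becomes
\[
 \exp\sum_j\psi_j(t_0)s^j=\sum_{x<d}c_xs^x=\prod_{i=1}^{d-1}(1-\omega_is)
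\]
with all $\omega_i\ne0$. Thus $|\sum_i\omega_i^j|\le jc_j\max(1,|t_0|)^j$. The
Vandermonde matrix of the distinct $\omega_i$ is invertible. Hence, for a fixed
$C>0$, any $d-1$ consecutive values of $j$ include one with
$|\sum_i\omega_i^j|\ge C\min_i|\omega_i|^j$. The inequality
$(j+1)c_{j+1}\ge c_1c_j$ fills the gaps and yields \eqref{e:geo}.

\subsection{Results}\label{ss:res}

Collecting the cases gives the main theorem.

\begin{thm}\label{t:main}
Let $\{X_t:t\in\bbZ\}$ be a stationary Markov process on $\bbN_0$ whose
finite-dimensional distributions are all ID. Suppose that $\P[X_t=1]>0$
\emph{or} that the process is time-reversible. Then at least one of the
following holds.
\begin{enumerate}
\item $X_t\equiv X_0$.
\item The $X_t$ are iid.
\item For some integer $d\ge1$, either $X_t/d$ or $X_{-t}/d$ is a binomial
thinning process. Here $d=1$ if $\P[X_t=1]>0$, and $X_t/d$ is the Poisson AR(1)
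process if $X_t$ is reversible.
\item For some $\eta>0$, $\P[X_t=x]\ge\eta^x\,\P[X_t=0]$ at every point $x$ of
the support of $X_t$.
\end{enumerate}
\end{thm}

The negative binomial branching process belongs to case~4. Excluding that case,
and using Sec.~\ref{ss:thin} for existence, we obtain a complete class theorem.

\begin{thm}\label{t:light}
Let $\pi\ne\delta_0$ be an ID law on $\bbN_0$ with support $S$ and pgf
$\varphi$. Suppose $\varphi$ is entire, or only that
$\liminf_{x\in S,\,x\to\infty}\pi_x^{1/x}=0$. Apart from the constant and iid
processes:
\begin{enumerate}
\item A MISTI process with marginal $\pi$ exists if and only if $\pi$ is the law
of $d$ times a Poisson variable for some $d\ge1$. These processes are exactly
$d$ times the Poisson AR(1) processes.
\item If $\pi_1>0$, the MISI processes with marginal $\pi$ are exactly the
processes \eqref{e:thin} and their time reversals, for those $\rho\in(0,1)$ for
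which $\varphi(z)/\varphi(1-\rho+\rho z)$ is an ID pgf.
\end{enumerate}
\end{thm}

Theorems 2 and 3 of \cite{WB} say that, outside the Poisson family, the
reversible Markov thinning construction is not ID and the random measure
construction is not Markov. They were deduced from the incomplete list, but
both are true, with no condition on tails or support. The two constructions have
the following bivariate distribution.

\begin{thm}\label{t:cor}
Let $\{\mu^\theta\}$ be a nondegenerate convolution semigroup on $\bbN_0$, and
let $\theta>0$ and $0<\rho<1$. Suppose $X_t$ is MISTI and $(X_0,X_1)$ is
distributed as $(\xi+\zeta,\xi+\zeta')$, for independent
$\xi\sim\mu^{\rho\theta}$ and $\zeta,\zeta'\sim\mu^{(1-\rho)\theta}$. Then $X_t$
is an integer multiple of a Poisson AR(1) process.
\end{thm}
\begin{proof}
Let $j$ be the least positive element of $S$. By \eqref{e:psi},
$c_jQ^w_j=\psi_j$. In particular $Q^\emptyset_j=1-\rho+\rho t^j$, so $a=d=j$. For
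long $w$, $c_d\Delta^w(d,d)$ is then the generating function of $\nu$ restricted
to $\{x_0=x_n=d\}$. The vectors it charges have no zero coordinate, by
\eqref{e:conn}. The bivariate L\'evy measure lies on the axes and the diagonal,
so these vectors are constant. The reversible case of Sec.~\ref{ss:case2}
applies.
\end{proof}

\section{Heavier Tails}\label{s:heavy}

Case~4 of Theorem~\ref{t:main} contains far more than the negative binomial. We
use bivariate distributions of Sarmanov's form \cite{Sar}. The hypothesis below
says that a large value typically comes from one large jump. Convolution
conditions of this type go back to Chover, Ney and Wainger \cite{CNW}.

\begin{thm}\label{t:heavy}
Let $\pi$ be an ID law on $\bbN_0$ with $\theta_j>0$ for all $j\ge1$, and suppose
that the numbers
\[ \delta_M:=\sup_n\frac1{\theta_n}\sum_{j=M}^{n-M}\theta_j\theta_{n-j},\qquad M\ge1, \]
are finite and tend to $0$. Then there is a bounded nonconstant $g$ with
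$\sum_x\pi_xg(x)=0$ such that, for all small $\eps>0$,
\[ P(x,y)=\pi_y\,\{1+\eps\,g(x)g(y)\} \]
defines a MISTI process with marginal $\pi$ that is neither constant nor iid.
\end{thm}
\begin{proof}
\emph{Choice of $g$.} Write $X=\sum_jjN_j$ with independent
$N_j\sim\Po(\theta_j)$. For positive integers $L,M$ to be chosen, put
\[
 N:=\sum_jN_j,\quad H:=\sum_{j\ge M}N_j,\quad G:=\sum_j\min(j,L)N_j,\quad
 g(x):=\E[G\mid X=x]-\E G.
\]
Since $\Theta^2\preceq\delta_1\Theta$, we have $\Theta^ie^\Theta\preceq C\Theta$
for $i=1,2,3$. In this part of the proof, constants $C$ depend only on
$\delta_1$. Now $\sum_xc_x\E[N\mid X=x]z^x=\Theta e^\Theta\preceq Ce^\Theta$, so
$g$ is bounded. Also $g(1)-g(0)=1$.

Replacing each $\theta_j$ by $\theta_jz^j$ changes the law of $X$ to
$\pi^z_x=c_xz^xe^{-\Theta(z)}$, and leaves conditional laws given $X$ unchanged.
The mean and variance of $g$ under $\pi^z$ are therefore
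\begin{align*}
 m(z)&=g(0)+\sum_j\min(j,L)\theta_jz^j,\\
 V(z)&=\sum_j\min(j,L)^2\theta_jz^j-e^{-\Theta(z)}\sum_xc_x\Var(G\mid X=x)z^x.
\end{align*}
If $X\le L$, then $G=X$. If $X>L$, then $0\le G-L\le LN$, and $G-L\le MN$ when
$H\le1$. So $\Var(G\mid X=x)$ vanishes for $x\le L$, and is always at most
$\E[M^2N^2+L^2N^2H(H-1)\mid X=x]$. Poisson moment formulas give
\begin{align*}
 \sum_xc_x\Var(G\mid X=x)z^x
 &\preceq\Big\{M^2(\Theta+\Theta^2)
  +L^2\Big(\sum_{j\ge M}\theta_jz^j\Big)^2(4+5\Theta+\Theta^2)\Big\}e^\Theta\\
 &\preceq C(M^2+L^2\delta_M)\Theta.
\end{align*}
Thus the coefficient of $z^x$ in the term subtracted in $V$ is zero for $x\le L$,
and at most $C(M^2+L^2\delta_M)\theta_x$ in absolute value for $x>L$. Choose $M$,
and then $L$, so that this bound is at most $L^2\theta_x/2$. We obtain
\begin{equation}\label{e:mV}
 \Theta\preceq m-g(0)\preceq L\Theta,\qquad
 \tfrac12\Theta\preceq V\preceq2L^2\Theta.
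\end{equation}

\emph{A recursion for the pgf.} For small $\eps$, $P$ is a positive stochastic
matrix, reversible with respect to $\pi$, with unequal rows. It remains to prove
infinite divisibility. The pgf of $(X_1,\dots,X_n)$ is
$\prod_i\varphi(z_i)\cdot\E K_n$, where
$K_n:=\prod_{i=2}^n\{1+\eps g(Y_{i-1})g(Y_i)\}$ for independent
$Y_i\sim\pi^{z_i}$. Put $u_i:=\E[g(Y_i)K_i]/\E K_i$. Integrating over $Y_i$ gives
$u_1=m(z_1)$ and, for $i\ge2$,
\begin{equation}\label{e:ric}
 \frac{\E K_i}{\E K_{i-1}}=1+\eps u_{i-1}m(z_i),\qquad
 u_i=m(z_i)+\frac{\eps u_{i-1}V(z_i)}{1+\eps u_{i-1}m(z_i)}.
\end{equation}
Let $U_0:=0$, $U_i:=u_i-g(0)$, $W_i:=\Theta(z_i)(1+\eps U_{i-1})$ and
$D:=108L^4\delta_1$. We claim that, for small $\eps$ and all $i\ge1$,
\begin{equation}\label{e:ind}
 0\preceq\tfrac14W_i\preceq U_i\preceq3L^2W_i,\qquad U_i^2\preceq DU_i.
\end{equation}
Write $O(\eps)F$ for a series whose coefficients are bounded in absolute value
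by those of $C'\eps F$, with $C'$ independent of $i$, $n$ and $\eps$. Suppose
$U_{i-1}\succeq0$ and $U_{i-1}^2\preceq DU_{i-1}$. Then, for a fixed $B$ and all
$j$, the coefficients of $u_{i-1}^j$ and $m^j$ are bounded in absolute value by
those of $B^j(1+U_{i-1})$ and $B^j(1+\Theta)$, respectively. Expanding the
fraction in \eqref{e:ric} as a geometric series gives
\[ U_i=m(z_i)-g(0)+\eps U_{i-1}V(z_i)+O(\eps)W_i, \]
which is also true for $i=1$. With \eqref{e:mV} this proves the first part of
\eqref{e:ind} for small $\eps$. If $\eps D\le1$, then
$W_i^2\preceq3\delta_1W_i$, so $U_i^2\preceq27L^4\delta_1W_i\preceq DU_i$. This
completes the induction.

The same bounds give, for $i\ge2$,
\[
 \log\{1+\eps u_{i-1}m(z_i)\}
 =\text{const}+\eps U_{i-1}\{m(z_i)-g(0)\}+O(\eps)(W_{i-1}+W_i).
\]
Sum over $i$ and add $\sum_{i\le n}\Theta(z_i)$. By \eqref{e:mV}, the nonconstant
part of the log pgf is $\succeq(1-C'\eps)\sum_{i\le n}W_i$, which is
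$\succeq0$ for small $\eps$, uniformly in $n$.
\end{proof}

The hypothesis holds whenever $\theta_j$ lies between two positive multiples of
$q^jj^{-1-\kappa}$, with $0<q\le1$ and $\kappa>0$, since then
$\delta_M=O(M^{-\kappa})$. This covers the discrete stable laws \cite{SvH} of
index $\kappa<1$. With $\kappa=\frac12$ it covers the Poisson--inverse Gaussian
and the overdispersed generalized Poisson laws.

It also shows that Theorem~\ref{t:light} is sharp. For any $R>1$, the choice
$\theta_j=R^{-j}j^{-2}$ gives a nondegenerate MISTI process with full support
and $\E R^{X_t}<\infty$ that is not the Poisson AR(1) process.

\section{Continuous Time}\label{s:cont}

Let $X_t$ now be indexed by $t\in\bbR$.

\begin{thm}\label{t:cont}
Let $X_t$ be a nonconstant, stochastically continuous, stationary ID Markov
process on $\bbN_0$. Suppose $\pi_1>0$ and $\liminf_x\pi_x^{1/x}=0$. Then $X_t$
or $X_{-t}$ is a linear death process with batch immigration: for some
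$\lambda>0$, individuals die at rate $\lambda$, and batches of size $j$ arrive at
rate $\lambda\{j\theta_j-(j+1)\theta_{j+1}\}$. If $X_t$ is reversible, its
marginal is Poisson and all batches have size one.
\end{thm}
\begin{proof}
By Theorem~\ref{t:light}, each skeleton $\{X_{ih}:i\in\bbZ\}$ or its reversal
satisfies \eqref{e:thin} for some $\rho(h)\in[0,1]$. The endpoints $0$ and $1$
correspond to the iid and constant cases. One direction, say forward, occurs for
infinitely many $h=2^{-n}$. Composing kernels of the form \eqref{e:thin}
multiplies their parameters, so \eqref{e:thin} holds at every dyadic lag $h$,
with $\rho(h)=\rho(1)^h$. Stochastic continuity excludes $\rho(1)=0$ and extends
the formula to all $h>0$. As $X_t$ is not constant, $\rho(h)=e^{-\lambda h}$ with
$\lambda>0$. The logarithm of the innovation pgf is
\[
 \int_0^hf\big(1-e^{-\lambda s}+e^{-\lambda s}z\big)\,ds,\qquad
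 f(z):=\lambda(z-1)\Theta'(z).
\]
Dividing by $h$ and letting $h\to0$ shows that the coefficients
$\lambda\{j\theta_j-(j+1)\theta_{j+1}\}$, $j\ge1$, of $f$ are nonnegative. We
have thus obtained the transition function of the stated process. The last
assertion is part~1 of Theorem~\ref{t:light}.
\end{proof}

These are the pure-death members of the branching family of Steutel, Vervaat and
Wolfe \cite{SVW}. Their marginals are discrete self-decomposable \cite{SvH}.

\section{Discussion}\label{s:disc}

For modeling, the weight of the tail matters. With a light-tailed overdispersed
marginal, such as the Hermite or Neyman type~A, the Markov property and infinite
divisibility leave only binomial thinning as a nondegenerate model, and
reversibility must be given up. With the heavier tails of Sec.~\ref{s:heavy},
all three properties can be kept, at least when the dependence is weak.

Two questions remain. The first is to decide exactly which laws satisfying
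\eqref{e:geo} are marginals of nondegenerate MISTI processes. The condition of
Theorem~\ref{t:heavy} is not necessary, as the negative binomial shows. The
second is whether Theorem~\ref{t:main} holds for processes that are not
reversible and also have $\P[X_t=1]=0$. Our proof uses one hypothesis or the
other from Sec.~\ref{ss:level} onward.

\begin{thebibliography}{99}
\bibitem{AA} M.~A. Al-Osh and A.~A. Alzaid. First-order integer-valued
autoregressive (INAR(1)) process. \emph{J. Time Ser. Anal.} 8 (1987), 261--275.
\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability
measures. \emph{J. Analyse Math.} 26 (1973), 255--302.
\bibitem{Joe} H.~Joe. Time series models with univariate margins in the
convolution-closed infinitely divisible class. \emph{J. Appl. Probab.} 33
(1996), 664--677.
\bibitem{MZ} G.~Makatis and M.~A. Zazanis. Generalized coverage processes with
infinitely divisible finite dimensional distributions. arXiv:2603.15124 (2026).
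\bibitem{McK} E.~McKenzie. Some simple models for discrete variate time series.
\emph{Water Resources Bull.} 21 (1985), 645--650.
\bibitem{Sar} O.~V. Sarmanov. Generalized normal correlation and two-dimensional
Fr\'echet classes. \emph{Dokl. Akad. Nauk SSSR} 168 (1966), 32--35.
\bibitem{SW} S.~Schweer and C.~H. Wei\ss. Compound Poisson INAR(1) processes:
stochastic properties and testing for overdispersion. \emph{Comput. Statist.
Data Anal.} 77 (2014), 267--284.
\bibitem{SvH} F.~W. Steutel and K.~van Harn. Discrete analogues of
self-decomposability and stability. \emph{Ann. Probab.} 7 (1979), 893--899.
\bibitem{SVW} F.~W. Steutel, W.~Vervaat and S.~J. Wolfe. Integer-valued
branching processes with immigration. \emph{Adv. Appl. Probab.} 15 (1983),
713--725.
\bibitem{WB} R.~L. Wolpert and L.~D. Brown. Markov infinitely-divisible
stationary time-reversible integer-valued processes. arXiv:2105.14591 (2021).
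\bibitem{WT} R.~L. Wolpert and M.~S. Taqqu. Fractional Ornstein--Uhlenbeck
L\'evy processes and the Telecom process: upstairs and downstairs.
\emph{Signal Processing} 85 (2005), 1523--1545.
\end{thebibliography}
\end{document}
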